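\documentclass[letterpaper, fleqn, 11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\injrad}{injrad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Symmetry gaps and repeated squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Limbeek proved that if a closed Riemannian manifold has no circle action, then the order of its isometry group is controlled by the dimension and by bounds on Ricci curvature, injectivity radius and diameter. He also proved an analogue for the universal cover. We give a short proof of both theorems. The topological core of the original argument is replaced by the observation that squaring a map which is $C^1$-close to the identity nearly doubles its displacement.
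\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The isometries of a closed Riemannian manifold $(M,g)$ form a compact Lie group, and one would like to know which features of $M$ and $g$ limit its size. Bochner \cite{Bo} showed that negative Ricci curvature makes the group finite. Bounds on its order go back to Hurwitz in the case of hyperbolic surfaces. After work of Huber, Im Hof, Maeda and Katsuda, a bound for negative Ricci curvature was obtained by Dai-Shen-Wei \cite{DSW}.

Van Limbeek \cite{vL} discovered that the sign condition on the curvature can be traded for a topological hypothesis. Following the point of view of Farb-Weinberger \cite{FW}, he also treated isometries of the universal cover. The purpose of this note is to simplify the proof of these two results.

\subsection*{Main results}
Manifolds are smooth and connected, actions are effective, and metrics are smooth unless another regularity is specified. For $n\geq 1$ and $\Lambda,\varepsilon,D>0$, let $\mathcal{M}=\mathcal{M}(n,\Lambda,\varepsilon,D)$ be the class of closed Riemannian $n$-manifolds $(M,g)$ with
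\[
|\Ric_g|\leq\Lambda,\qquad \injrad(M,g)\geq\varepsilon,\qquad \diam(M,g)\leq D.
\]

\begin{thm}[{\cite[Theorem 1.2]{vL}}]\label{thm:closed}
There is a constant $C=C(n,\Lambda,\varepsilon,D)$ such that for every $(M,g)\in\mathcal{M}$, either $|\isom(M,g)|\leq C$ or $M$ carries a $C^2$ circle action.
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{vL}}]\label{thm:cover}
There is a constant $C=C(n,\Lambda,\varepsilon,D)$ such that for every $(M,g)\in\mathcal{M}$, either $[\isom(\widetilde{M},\widetilde{g}):\pi_1(M)]\leq C$ or the action of $\pi_1(M)$ on $\widetilde{M}$ extends to a proper $C^2$ action of a Lie group of positive dimension.
\end{thm}

\begin{rmk}
By a theorem of Palais \cite{Pa70}, a $C^1$ action of a compact Lie group on a closed manifold is $C^1$-equivalent to a smooth action. So the circle action in Theorem \ref{thm:closed} may be taken smooth, which settles the point raised in \cite[Remark 1.4]{vL}. As in \cite{vL}, the constants are not explicit.
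\end{rmk}

The overall plan is van Limbeek's. Anderson's compactness theorem turns a sequence of counterexamples into a convergent sequence of metrics $g_k\to g$, and the task is to show that the isometry group of $g$ is not discrete. The danger is that many different isometries of $g_k$ merge in the limit. In \cite{vL} this is excluded by a case analysis of orbits. It uses Newman's theorem, fixed points of maps of prime order on convex hulls, and the exponential map of the nonsmooth metric $g$. A regularity theorem for the distance-preserving maps of $g$ is also needed.

We use none of these tools. Apart from calculus and textbook facts, we quote two results, both also used in \cite{vL}. One is Anderson's theorem. The other is the classical theorem that a locally compact group of diffeomorphisms is a Lie group. The latter enters only after the limit group has been shown to be nondiscrete, and for Theorem \ref{thm:closed} the Peter-Weyl theorem can take its place (Remark \ref{rmk:pw}).

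That symmetries survive in a limit is known in several other forms. For smoothly converging metrics on a closed manifold it is due to Ebin \cite{Eb}. The normal families approach of Greene-Krantz \cite{GK} and Greene-Kim-Krantz-Seo \cite{GKKS} to such results for compact groups is the closest in spirit to ours. For compact groups and noncollapsed Gromov-Hausdorff limits, Mazur-Rong-Wang \cite{MRW} and Harvey \cite{Ha} embed the groups of the sequence in the limit group by straightening almost homomorphisms. Pan-Rong \cite[Theorem 0.8]{PR} rule out small subgroups assuming only lower bounds on Ricci curvature and volume; see also \cite{NSZ}. Their theorem could be used to prevent the merging described above, but it relies on the theory of Ricci limit spaces. In our situation the mean value inequality is enough.

\subsection*{Outline of the proof}
The transformation law for Christoffel symbols expresses the second derivatives of an isometry through its first derivatives. Hence bounded sequences of isometries of $g_k$ subconverge in $C^2$, and not just uniformly. Suppose the limit group is discrete. Then the isometries of $g_k$ in a fixed small neighborhood of the identity must tend to the identity in $C^2$. For large $k$ they can therefore be squared indefinitely without leaving that neighborhood. Each squaring multiplies displacement by at least $\frac32$, so they are trivial. The pigeonhole principle finishes the proof.

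Both devices are classical. The transformation law was used by Calabi-Hartman \cite{CH} to study the regularity of isometries, and a similar computation gives a compactness theorem in \cite{FO}. The growth of displacement under iteration is the usual reason that matrix groups have no small subgroups, and it underlies the work of Bochner-Montgomery \cite{BM}. Our contribution is to observe that together they give all that Theorems \ref{thm:closed} and \ref{thm:cover} require. The estimate takes place in a single chart, so noncompact covers cost nothing extra.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the two quoted theorems and proves the convergence of isometries. Section \ref{sec:main} contains the squaring argument and the deduction of the main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compactness of metrics}
Anderson's theorem gives $C^{1,\alpha}$ convergence. We need only the following weaker form.

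\begin{thm}[Anderson {\cite[Theorem 1.1]{An}}]\label{thm:anderson}
Let $(M_k,g_k)$ be a sequence in $\mathcal{M}$. After passing to a subsequence, there are a closed manifold $M$ and diffeomorphisms $\varphi_k:M\to M_k$ such that $\varphi_k^*g_k$ converges in $C^1$ to a $C^1$ Riemannian metric on $M$.
\end{thm}

\subsection{Groups of diffeomorphisms}
The next result is due to Bochner-Montgomery \cite{BM}, Kuranishi \cite{Ku} and Montgomery \cite{Mo}. It is presented in \cite[Chapter V]{MZ}.

\begin{thm}\label{thm:bm}
Let a locally compact group $G$ act continuously and effectively on a connected manifold $X$, each element acting by a $C^2$ diffeomorphism. Then $G$ is a Lie group (possibly discrete), and the map $G\times X\to X$ is $C^2$.
\end{thm}

\subsection{Limits of isometries}\label{sec:limits}
Let $M$ be a closed $n$-manifold and $X\to M$ a regular cover with deck group $\Gamma$. Let $g_k$ and $g$ be $C^1$ metrics on $M$ with $g_k\to g$ in $C^1$. We use the same letters for their lifts to $X$. Fix $p\in X$, and let $d$ be the distance function of $g$ on $X$. Closed $d$-balls are compact, since $g$ is uniformly comparable to the lift of a smooth metric on $M$.

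Define $I_k$ and $I$ to be the groups of \emph{$C^2$ diffeomorphisms} of $X$ that preserve $g_k$ and $g$ respectively. They contain $\Gamma$, and they are metrizable topological groups under locally uniform convergence. If $g_k$ is smooth, then $I_k$ is the usual group $\isom(X,g_k)$.

\begin{lem}\label{lem:conv}
Let $f_k\in I_k$ with $d(p,f_k(p))$ bounded. Then there is $f\in I$ such that, along a subsequence, $f_k\to f$ and $f_k^{-1}\to f^{-1}$ in $C^2$ on compact sets.
\end{lem}

\begin{proof}
Since $M$ is compact, there are constants $L_k\to1$ with $L_k^{-1}g\leq g_k\leq L_kg$ on all of $X$. So $f_k$ and $f_k^{-1}$ are $L_k$-Lipschitz for $d$, and both move $p$ a bounded distance. By Arzel\`a-Ascoli, along a subsequence they converge locally uniformly to mutually inverse homeomorphisms $f$ and $f^{-1}$.

Let $B$ be any closed coordinate ball such that $f(B)$ lies in a chart. For large $k$, the sets $f_k(B)$ lie in a fixed compact subset of that chart. In either chart, write $A_k(x):\bbR^n\times\bbR^n\to\bbR^n$ for the bilinear map given by the Christoffel symbols of $g_k$ at $x$. The $A_k$ converge locally uniformly to the Christoffel symbols of $g$, which are continuous. Differentiating $f_k^*g_k=g_k$ once gives the transformation law
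\begin{equation}\label{eq:chr}
D^2f_k(v,w)=Df_k\bigl(A_k(v,w)\bigr)-(A_k\circ f_k)\bigl(Df_k(v),Df_k(w)\bigr).
\end{equation}

The derivatives $Df_k$ are uniformly bounded on $B$ by the Lipschitz estimate. By \eqref{eq:chr} so are the $D^2f_k$. Thus $(f_k)$ is precompact in $C^1(B)$, and its only possible limit is $f$. Hence $f_k\to f$ in $C^1(B)$. Now the right side of \eqref{eq:chr} converges uniformly, so $f_k\to f$ in $C^2(B)$.

The same reasoning applies to $f_k^{-1}$, so $f$ is a $C^2$ diffeomorphism. Passing to the limit in $f_k^*g_k=g_k$ shows that $f\in I$.
\end{proof}

Applied to the constant sequence $g_k=g$, the lemma shows that
\begin{equation}\label{eq:proper}
\{f\in I\mid d(p,f(p))\leq R\}\ \text{ is compact for every } R>0.
\end{equation}
Consequently $I$ is locally compact and acts properly on $X$. If $X=M$, then $I$ is compact.

\section{Counting isometries of covers}\label{sec:main}

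We keep the notation of Section \ref{sec:limits}. Both main results come from the following statement, which holds for every regular cover.

\begin{thm}\label{thm:semi}
Suppose that the metrics $g_k$ are smooth and that $I$ is discrete. Then for all large $k$,
\[
[I_k:\Gamma]\leq[I:\Gamma]<\infty.
\]
\end{thm}

\begin{proof}
Since $I$ is discrete, there are a compact set $K\ni p$ and a number $\delta>0$ such that the identity is the only element of $I$ moving every point of $K$ by at most $\delta$. Set
\[
U_k:=\{h\in I_k\mid d(x,h(x))\leq\delta\text{ for all }x\in K\}.
\]

\textbf{Step 1 (Squaring).} We show that $U_k=\{\id\}$ for large $k$.

Every sequence $h_k\in U_k$ tends to the identity in $C^2$ on compact sets. Indeed, by Lemma \ref{lem:conv} each subsequence has a further subsequence converging in this sense to an element of $I$, and that element is the identity by the choice of $K$ and $\delta$. It follows that also $h_k^2\to\id$ locally uniformly.

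Identify some coordinate neighborhood in $X$ with $\bbR^n$, and let $B_r$ be the closed Euclidean ball of radius $r$ about the origin. For all large $k$, every $h\in U_k$ satisfies
\begin{enumerate}[(a)]
\item $h^2\in U_k$,
\item $h(B_1)\subseteq B_2$ and $h(B_2)\subseteq B_3$,
\item $\|Dh-\id\|\leq\frac12$ on $B_2$.
\end{enumerate}
Otherwise we could choose $h_k\in U_k$ violating one of these conditions for infinitely many $k$, contrary to the previous paragraph.

Fix such a $k$, and let $h\in U_k$ and $x\in B_1$. By (c), the map $u=h-\id$ is $\frac12$-Lipschitz on $B_2$. By (b), this ball contains both $x$ and $h(x)$. Hence $|u(h(x))-u(x)|\leq\frac12|u(x)|$, and so
\[
|h^2(x)-x|=|u(h(x))+u(x)|\geq\tfrac32|u(x)|=\tfrac32|h(x)-x|.
\]
By (a), we may apply this inequality to $h^2,h^4,\dots$ in turn. Using (b) once more, we get
\[
\left(\tfrac32\right)^j|h(x)-x|\leq|h^{2^j}(x)-x|\leq3\qquad\text{for all }j\geq1.
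\]
Therefore $h$ fixes $B_1$ pointwise. An isometry of the smooth metric $g_k$ on the connected manifold $X$ is determined by its value and derivative at one point, so $h=\id$.

\textbf{Step 2 (Pigeonhole).} Let $R=\diam(M,g)$. Every $\Gamma$-orbit comes within distance $R$ of $p$. So every coset $\Gamma f$, in $I$ or in $I_k$, has a representative moving $p$ by at most $R$. As $I$ is discrete, \eqref{eq:proper} shows that $m:=[I:\Gamma]$ is finite.

Suppose that $[I_k:\Gamma]>m$ for infinitely many $k$. For these $k$, choose such representatives $f_{k,0},\dots,f_{k,m}\in I_k$ of distinct cosets. By Lemma \ref{lem:conv}, along a subsequence $f_{k,i}^{\pm1}\to f_i^{\pm1}$ with $f_0,\dots,f_m\in I$. Two of the limits lie in the same coset, say $f_i=\gamma f_j$ with $i\neq j$ and $\gamma\in\Gamma$. Then the elements $f_{k,i}^{-1}\,\gamma\, f_{k,j}\in I_k$ are nontrivial and tend to the identity. They eventually lie in $U_k$, contradicting Step 1.
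\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:closed} and \ref{thm:cover}]
Suppose one of the theorems fails. Then there are $(M_k,g_k)\in\mathcal{M}$ for which the action in question does not exist, while the order or index in question exceeds $k$. A diffeomorphism lifts to the universal covers and conjugates the deck groups, so these properties are preserved under pullback. By Theorem \ref{thm:anderson}, we may thus pass to a subsequence and assume that $M_k=M$ and $g_k\to g$ in $C^1$.

Take $X=M$ for Theorem \ref{thm:closed} and $X=\widetilde{M}$ for Theorem \ref{thm:cover}. Since $[I_k:\Gamma]\to\infty$, Theorem \ref{thm:semi} shows that $I$ is not discrete. By \eqref{eq:proper} and Theorem \ref{thm:bm}, $I$ is then a Lie group of positive dimension whose action on $X$ is proper and $C^2$.

If $X=\widetilde{M}$, this is the excluded action, because $I$ contains $\pi_1(M)$. If $X=M$, then $I$ is compact, so the closure of any nontrivial one-parameter subgroup is a torus. A circle in that torus gives the excluded action on $M$.
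\end{proof}

\begin{rmk}\label{rmk:pw}
For $X=M$, the embedding argument of Mostow \cite{Ms} and Palais \cite{Pa57} makes Theorem \ref{thm:bm} unnecessary. By Lemma \ref{lem:conv}, convergence in the compact group $I$ implies $C^2$ convergence, so $I$ acts continuously on the Banach space $C^2(M)$. By the Peter-Weyl theorem, the functions lying in finite-dimensional invariant subspaces are dense.

Approximate the coordinates of an embedding $M\hookrightarrow\bbR^N$ by such functions. Since embeddings form an open set, we obtain a finite-dimensional invariant subspace $V\subseteq C^2(M)$ for which evaluation $M\to V^*$ is an equivariant $C^2$ embedding. Thus $I$ is a compact subgroup of $\GL(V^*)$, and hence a Lie group. Its action is $C^2$, being the restriction of a linear action to an invariant $C^2$ submanifold.
\end{rmk}

\begin{rmk}
The auxiliary result \cite[Theorem 3.1]{vL} is phrased for an arbitrary regular cover, and its proof begins with the reduction to a convergent sequence of metrics. From that point on, our argument applies to every regular cover as well. The reduction itself requires the diffeomorphisms in Theorem \ref{thm:anderson} to respect the cover. This is automatic for the two covers in the main theorems, and we do not assert it for others.
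\end{rmk}

\end{document}
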